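\documentclass[onecolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\z}{\zeta}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Link-Overlap Fluctuations in Spin Glasses\\ and Quadratic Operators in Cubic Field Theories at Four Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the critical exponent of the link-overlap fluctuations of the Edwards-Anderson model in zero field through fourth order in $\epsilon=6-D$:
$\alpha_{link}=-1-\epsilon+5.8056\,\epsilon^2+8.2772\,\epsilon^3-976.05\,\epsilon^4$.
Only the first order was known. All coefficients are obtained in closed form, as are those of the universal amplitude of the logarithm in the link-overlap correlations. The results follow from a four-loop equation for the dimensions of scalar quadratic operators in a {\it generic} cubic theory with one coupling. Conformal invariance reduces this equation to a few universal constants. We determine them from known renormalization-group functions and two simple integrals, and thirteen further multi-loop coefficients provide exact checks.
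\end{abstract}

\maketitle

\section{Introduction}

The link overlap is one of the standard observables in simulations of the Edwards-Anderson (EA) model \cite{EA}. Altieri, Parisi and Rizzo \cite{APR} showed that its critical fluctuations are not governed by the specific-heat exponent. The squared overlaps split into longitudinal, anomalous and replicon components. The energy contains only the first, whereas the link overlap is dominated by the third. At one loop they found $\alpha_{link}=-1-\epsilon$, against $\alpha=-1-2\epsilon$. They also found a subleading logarithm, of the kind described by Cardy \cite{Cardy}.

Much more is known about the ordinary exponents $\eta$ and $\nu$. They were computed at one loop in \cite{HLC}, at three loops in \cite{Green,YMA}, and recently at five loops by Adzhemyan, Davletbaeva, Kompaniets and Wiese \cite{ADKW}. The two mass operators of \cite{ADKW} are invariant under permutations of all replicas but one, so they cover the longitudinal and anomalous components and miss the replicon. The multifractal operators studied there lie in other symmetry sectors. For general cubic theories, the three-loop tensor structures \cite{GJP} and the five-loop counterterms of individual diagrams \cite{KP} are available, and non-singlet operators have been computed at four loops for the group $F_4$ \cite{GraceyF4}. To our knowledge, the link-overlap exponent has not been computed beyond one loop.

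In this paper we obtain it at four loops, Eqs.~(\ref{etaR}) and (\ref{alink}). We use the conformal skeleton expansion of Polyakov, Migdal, Parisi and Peliti \cite{old,Mack}, which has more recently been applied to the one-component cubic theory \cite{Pis}. Our observation is that the skeleton integrals need not be evaluated. To this order they are almost entirely fixed by Gracey's four-loop $\beta$ function, field dimension and singlet mass dimension \cite{Gracey}, and they can then be reused in any other symmetry channel. All statements are meant order by order in $\epsilon$, and we take the conformal invariance of the perturbative fixed point \cite{Mack} as standard.

Section \ref{sec:sq} recalls the observables. Section \ref{sec:gen} derives the four-loop equation for a generic cubic theory. Section \ref{sec:rep} computes the replica factors, Section \ref{sec:exp} gives the exponents, and Section \ref{sec:con} concludes.

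\section{The link overlap and the squared subspace}
\label{sec:sq}

The critical EA model is described by the $n\to0$ limit of \cite{HLC}
\begin{equation}
H=\int d^Dx\Big[\frac12\sum_{a<b}(\partial q_{ab})^2+g_0\sum_{a<b<c}q_{ab}q_{bc}q_{ca}\Big].
\label{H}
\end{equation}
The link overlap of replicas $a,b$ corresponds to $q_{ab}^2$. The operators $\sum_{a<b} f_{ab}q_{ab}^2$ form three inequivalent representations of the replica symmetry:
\begin{itemize}
\item longitudinal ($L$): $f_{ab}$ is constant;
\item anomalous ($A$): $f_{ab}=h_a+h_b$ with $\sum_ah_a=0$;
\item replicon ($R$): $\sum_{b\ne a}f_{ab}=0$ for every $a$.
\end{itemize}
We write their dimensions as $D-2-\eta_L$, $D-2-\eta_A$ and $D-2-\eta_R$, and their correlation functions as $g_L,g_A,g_R$. According to \cite{APR}, at $n=0$
\begin{equation}
\langle q_{ab}^2(x)q_{ab}^2(0)\rangle_c=3g_R-2g_L+2\Delta g,\qquad \Delta g=\lim_{n\to0}\frac{g_A-g_L}{n}.
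\end{equation}
One has $\nu^{-1}=2+\eta_L$. The replicon term gives the link susceptibility a singular part $|T-T_c|^{-\alpha_{link}}$ with
\begin{equation}
\alpha_{link}=\alpha+2\nu(\eta_R-\eta_L)=\frac{4+2\eta_R-D}{2+\eta_L}.
\label{adef}
\end{equation}
The logarithm arises because $\eta_A=\eta_L$ at $n=0$:
\begin{equation}
\frac{\Delta g(x)}{g_L(x)}\simeq2\Delta\eta_2\ln|x|+{\rm const},\qquad \Delta\eta_2=\lim_{n\to0}\frac{\eta_A-\eta_L}{n}.
\end{equation}
Our task is to compute $\eta_R$ and $\Delta\eta_2$.

\section{Quadratic operators in a generic cubic theory}
\label{sec:gen}

Consider the interaction $g_0\,d_{ijk}\phi_i\phi_j\phi_k/6$. As in \cite{dAB,Gracey}, we assume that contractions of $d$'s with two or three free indices are proportional to $\delta_{ij}$ or $d_{ijk}$. Put $d_{ikl}d_{jkl}=T_2\delta_{ij}$. For a cubic vacuum graph $G$, let $T_G$ be its index sum divided by that of the two-vertex graph $\Theta$.

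Index sums factorize across cuts of two or three lines, so they reduce to $T_2$ and the $T_G$ of {\it skeleton} graphs. These are the graphs in which a cut of at most three lines can only isolate a single vertex. A skeleton with $2\ell+2$ vertices first contributes at $\ell$ loops. Those with $\ell\le4$ are:
\begin{center}
\begin{tabular}{ccll}
$G$&$\ell$&graph&invariant in \cite{Gracey}\\ \hline
$3$&1&tetrahedron&$T_3$\\
$5$&2&$K_{3,3}$&$T_5$\\
$7a$&3&cube&$T_{71}$\\
$7b$&3&M\"obius ladder with 8 rim lines and 4 spokes\quad{}&$T_{72}$\\
$9a$&4&pentagonal prism&$T_{91}$\\
$9b$&4&M\"obius ladder with 5 spokes&$T_{94}$\\
$9c$&4&Petersen graph&$T_{99}$\\
$9d$&4&cube with two antipodal edges joined&$T_{92}=T_{96}=T_{98}$\\
$9e$&4&cube with two skew edges joined&$T_{93}=T_{95}=T_{97}$
\end{tabular}
\end{center}

Let $O=O_{ij}\phi_i\phi_j$ belong to a representation that occurs only once among symmetric tensors. Denote its dimension by $\Delta_O=D-2-\eta_O$ and that of the field by $\Delta=(D-2+\eta)/2$. We use the following quantities, all of order $\epsilon$:
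\begin{equation}
\tau=6\eta,\qquad w=3\Delta-D=\frac{3\eta-\epsilon}{2},\qquad \theta=2\Delta-\Delta_O=\eta+\eta_O,\qquad \delta=\theta-w .
\end{equation}

\subsection{The skeleton equations}

Give each line $e$ of a vacuum graph its own dimension $\Delta_e$ and the propagator $(p^2)^{\Delta_e-D/2}$. Conformal invariance fixes the amputated vertex joining three lines to be
\begin{equation}
{\cal N}\,|x_{12}|^{\Delta_1+\Delta_2-\Delta_3-D}\,|x_{23}|^{\Delta_2+\Delta_3-\Delta_1-D}\,|x_{31}|^{\Delta_3+\Delta_1-\Delta_2-D}.
\label{vertex}
\end{equation}
As a distribution, this product of powers has a simple pole in $\omega=\Delta_1+\Delta_2+\Delta_3-D$, whose residue is the local vertex. We therefore take ${\cal N}$ to be $\omega$ times a symmetric function that is analytic and nonzero at the Gaussian point $\Delta_e=2$, $D=6$.

Let $A_G$ be the integral of the graph $G$ divided by the volume of the conformal group. In $\Theta$, one vertex and the three lines form a three-point function that is finite and nonzero at $\omega=0$. The three remaining points are fixed by the group, and the second vertex supplies a factor $\omega$. We can thus choose ${\cal N}$ so that $A_\Theta=\omega$ exactly.

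Near six dimensions only subgraphs with at most three legs diverge. In a skeleton these are the single vertices, whose poles are cancelled by ${\cal N}$. Hence {\it $A_G$ is analytic in all the $\Delta_e$ and in $D$ at the Gaussian point}. It is also invariant under the automorphisms of $G$ and independent of $d_{ijk}$.

\subsubsection{Operator and vertex equations}

At the fixed point, the amputated function $\langle O\phi\phi\rangle$ has the form (\ref{vertex}) with dimensions $\Delta$, $\Delta$ and $D-\Delta_O=\Delta+\delta$, so that $\omega=\theta$. It obeys the homogeneous Bethe-Salpeter equation, whose kernel is a sum of irreducible graphs built from full lines and full vertices \cite{old,Mack}. These are exactly the graphs obtained from a skeleton $G$ by deleting a line $e$ and its two end vertices. All lines of a given $G$ enter with the same combinatorial weight.

We close both sides of the equation with one more vertex of the same type. The left side becomes $A_\Theta=\theta$, and each term on the right becomes an $A_G$:
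\begin{equation}
\theta=\sum_G u^{\ell}\,\big\langle c_e\,V_{G,e}(\delta)\big\rangle .
\label{BS}
\end{equation}
Here the brackets denote the average over the $3\ell+3$ lines of $G$, and $u$ is the squared amplitude of the full $\phi^3$ vertex. The number $c_e$ is the eigenvalue of the index part of the kernel on $O_{ij}$. Up to a symmetry factor that depends only on $G$, the function $V_{G,e}(\delta)$ is $A_G$ with dimension $\Delta+\delta$ on $e$ and $\Delta$ on the other lines. It is a universal power series in $\tau,w,\delta$.

The value $\bar V_G=V_{G,e}(0)$ does not depend on $e$. Shifting all the lines together shifts $\Delta$, and $\partial_\Delta=12\partial_\tau+3\partial_w$ at fixed $D$. Therefore
\begin{equation}
\big\langle V'_{G,e}(0)\big\rangle=\frac{{\cal D}\bar V_G}{\ell+1},\qquad{\cal D}=4\partial_\tau+\partial_w .
\label{slope}
\end{equation}
The $\phi^3$ vertex itself satisfies (\ref{BS}) with $\delta=0$ and $c_e=T_G$:
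\begin{equation}
w=\sum_Gu^\ell\,T_G\bar V_G .
\label{VE}
\end{equation}

\subsubsection{Propagator equation}

The last relation is the cancellation of the shadow of $\phi$ \cite{Mack,Dobrev}. Let $\Psi_{\Delta'}$ consist of two vertices joined by a line of dimension $\Delta'$. Up to a factor depending only on $D$, the scalar part of the conformal partial-wave expansion of the identity is \cite{Dobrev}
\begin{equation}
\int d\Delta'\,\mu(\Delta')\frac{\Psi_{\Delta'}}{A_\Theta},\qquad
\mu(\Delta')=\frac{\Gamma(\Delta')\Gamma(D-\Delta')}{\Gamma(D/2-\Delta')\Gamma(\Delta'-D/2)} .
\end{equation}
Consider the four-point function in the channel of $d_{ijk}$, and call $F(\theta)$ the right side of (\ref{BS}) with $c_e=T_G$. Iterating the kernel replaces $A_\Theta=\theta$ by $\theta-F(\theta)$. One-particle exchange adds the term $T_2u\Psi_\Delta$.

This last term contains a conformal block of dimension $D-\Delta$. There is no such primary operator, because $d_{ijk}\phi_j\phi_k\propto\partial^2\phi_i$. The block must therefore cancel against the pole at $\theta=w$, which requires $T_2u\,[1-F'(w)]\propto\mu(\Delta)$. The proportionality factor depends only on $D$, and we absorb it by rescaling $u$ and the $V_G$. With (\ref{slope}) this gives
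\begin{equation}
T_2u\Big[1-\sum_Gu^\ell\,T_G\frac{{\cal D}\bar V_G}{\ell+1}\Big]=P,\qquad P=-\frac{12\,\mu(\Delta)}{\Gamma(D/2-1)\Gamma(D/2+1)} .
\label{PE}
\end{equation}
To the order we need,
\begin{equation}
\frac P\tau=1-\tfrac{11}{72}\tau-\tfrac{13}{1728}\tau^2+\tfrac{13}{432}\tau w
+\big(\tfrac{\z_3}{288}-\tfrac{103}{41472}\big)\tau^3+\big(\tfrac{89}{5184}-\tfrac{\z_3}{72}\big)\tau^2w-\tfrac{35}{2592}\tau w^2 .
\end{equation}
With this normalization $u=g^2+O(g^4)$, where $g$ is the minimally subtracted coupling, normalized by $\eta=T_2g^2/6+O(g^4)$.

\subsection{The known four-loop functions}

Our input is Eqs.~(3.1), (3.2) and (3.4) of \cite{Gracey}. After reversing the sign of $g^2$ in those equations, the fixed point satisfies $\epsilon=4\beta/g$ and $\tau=12\gamma_\phi$. The singlet $\phi_i\phi_i$ has $\theta=\theta_S=2\gamma_{\cal O}$.

Put $t_2=T_2g^2$ and $t_G=T_Gg^{2\ell}$. The series $\tau$ and $\theta_S$ are listed in Table \ref{tab:in}, and $w=\tau/4-\epsilon/2$ is
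\begin{align}
w={}&t_3-\tfrac7{24}t_2t_3+\tfrac34t_3^2+\tfrac12t_5\nonumber\\
&+\tfrac{119}{864}t_2^2t_3-\tfrac{11}{24}t_2t_3^2-\tfrac9{16}t_3^3-\tfrac{11}{48}t_2t_5+\big(\tfrac{71}{24}-\tfrac52\z_3\big)t_3t_5+t_{7a}+(3\z_3-1)t_{7b}\nonumber\\
&+\big(\tfrac{\z_3}{216}-\tfrac{36961}{373248}\big)t_2^3t_3+\big(\tfrac{15713}{31104}-\tfrac{\z_3}{24}\big)t_2^2t_3^2+\tfrac{163}{2592}t_2t_3^3+\big(\tfrac52\z_3-\tfrac{773}{192}\big)t_3^4+\tfrac{449}{3456}t_2^2t_5\nonumber\\
&+\big(\tfrac{31}{12}\z_3-\tfrac78\z_4-\tfrac{475}{216}\big)t_2t_3t_5+\big(\tfrac{1957}{216}-\tfrac{401}{36}\z_3+\tfrac52\z_4\big)t_3^2t_5+\big(\tfrac{85}{48}-\tfrac74\z_3\big)t_5^2\nonumber\\
&-\tfrac58t_2t_{7a}+\big(\tfrac{187}{18}+\tfrac{22}3\z_3-20\z_5\big)t_3t_{7a}+\tfrac18(5-23\z_3+9\z_4)t_2t_{7b}+\big(\tfrac{49}6\z_3-3\z_4-\tfrac{187}{18}\big)t_3t_{7b}\nonumber\\
&+(1+10\z_3-10\z_5)t_{9a}+(3\z_3-1)t_{9b}+\big(\tfrac52\z_5-2\z_3\big)t_{9c}+25(\z_3-\z_5)t_{9d}+(50\z_5-35\z_3)t_{9e}.
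\label{w}
\end{align}

\begin{table}[h]
\caption{Coefficients of the input series $\tau/t_2$ and $\theta_S/t_2$, and of the derived series $u/g^2$.}
\label{tab:in}
\renewcommand{\arraystretch}{1.3}
$\begin{array}{c|c|c|c}
&\tau/t_2&\theta_S/t_2&u/g^2\\ \hline
1&1&1&1\\
t_2&-\frac{11}{36}&-\frac1{24}&-\frac{11}{24}\\
t_3&\frac23&1&\frac{11}{12}\\
t_2^2&\frac{821}{5184}&\frac{95}{216}&\frac{211}{864}\\
t_2t_3&-\frac{179}{288}&-\frac{79}{96}-\frac12\z_3&-\frac{131}{144}\\
t_3^2&\frac{85}{144}&\frac{65}{48}+\z_3&\frac49\\
t_5&\frac78-\frac12\z_3&\frac78&\frac{17}{12}-\z_3\\
t_2^3&-\frac{761}{6912}&\frac{42635}{373248}-\frac5{54}\z_3&-\frac{62833}{373248}+\frac1{288}\z_3\\
t_2^2t_3&\frac{3107}{5184}+\frac1{36}\z_3&\frac{30401}{31104}+\frac{101}{144}\z_3-\frac3{16}\z_4&\frac{27983}{31104}\\
t_2t_3^2&-\frac{1859}{2592}-\frac13\z_3&-\frac{2779}{5184}-\frac{35}{24}\z_3+\frac98\z_4-\frac{10}3\z_5&-\frac{9113}{10368}-\frac14\z_3\\
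t_3^3&-\frac{113}{54}+2\z_3&-\frac{13}{36}+\frac{41}4\z_3-\frac32\z_4-\frac{20}3\z_5&-\frac{1315}{432}+\frac52\z_3\\
t_2t_5&-\frac{109}{108}+\frac{49}{72}\z_3-\frac18\z_4&-\frac{1171}{864}+\frac3{16}\z_3+\frac1{16}\z_4&-\frac{2855}{1728}+\frac{67}{48}\z_3-\frac5{16}\z_4\\
t_3t_5&\frac{319}{54}-\frac{38}9\z_3-\frac12\z_4&\frac{1375}{216}-\frac{287}{36}\z_3-\frac54\z_4+\frac{20}3\z_5&\frac{3587}{432}-\frac{511}{72}\z_3+\frac14\z_4\\
t_{7a}&\frac{26}9+\frac23\z_3-\frac{10}3\z_5&\frac{79}{18}+\frac73\z_3-5\z_5&\frac{161}{36}+2\z_3-\frac{20}3\z_5\\
t_{7b}&-\frac{26}9+\frac53\z_3+\frac32\z_4&-\frac{79}{18}+\frac{11}6\z_3+\frac32\z_4+\frac{35}6\z_5&-\frac{161}{36}+\frac{29}{12}\z_3+\frac32\z_4
\end{array}$
\end{table}

For the singlet, $c_e=T_2T_H$, where $H$ is the cubic graph left when the line $e$ is erased from $G$. Thus $c_e/T_2$ is $1$ for $G=3$, $T_3$ for $G=5$, $T_3^2$ for $7a$ and the rim of $7b$, and $T_5$ for the spokes of $7b$. For $9a,\dots,9e$ the averages $\langle c_e\rangle/T_2$ are
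\begin{equation}
\frac{T_{7a}+2T_3^3}3,\quad\frac{T_{7b}+2T_3^3}3,\quad T_{7b},\quad\frac{T_{7a}+8T_{7b}+4T_3T_5+2T_3^3}{15},\quad\frac{2T_{7a}+5T_{7b}+4T_3T_5+4T_3^3}{15}.
\end{equation}

\subsection{Determination of the universal functions}

Equations (\ref{VE}), (\ref{PE}) and the singlet case of (\ref{BS}) use no property of the index sums other than their factorization. They are therefore identities in the independent variables $t_2,t_G$. At four loops we need each $V_{G,e}$ through degree $4-\ell$. We find these in three steps.

{\it Step 1: values at $\delta=0$.} We solve (\ref{PE}) for $u$, insert it in (\ref{VE}), and compare with (\ref{w}). Let $v_{jk}$ be the coefficient of $\tau^jw^k$ in $\bar V_G$. The coefficient of $t_Gt_2^jt_3^k$ in (\ref{VE}) is
\begin{equation}
\Big(1+\frac{k}{\ell+1}\Big)v_{jk}+\frac{4(j+1)}{\ell+1}\,v_{j+1,k-1}+\text{terms known from lower orders},
\end{equation}
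with $v_{j,-1}=0$. The system is triangular, so its solution is unique. For example, at two loops and for $G=3$,
\[
u/g^2=1-\tfrac{11}{24}t_2+\big(\tfrac23+2v_{10}+\tfrac12v_{01}\big)t_3,\qquad
v_{10}-\tfrac{11}{24}=-\tfrac7{24},\qquad\tfrac23+2v_{10}+\tfrac32v_{01}=\tfrac34 ,
\]
whence $v_{10}=-v_{01}=1/6$. Continuing to four loops gives the last column of Table \ref{tab:in} and
\begin{align}
\bar V_3={}&1+\tfrac16(\tau-w)+\tfrac1{48}(\tau^2+3\tau w-35w^2)\nonumber\\
&+\tfrac{1+\z_3}{864}\tau^3+\big(\tfrac{73}{1152}-\tfrac{\z_3}{24}\big)\tau^2w+\big(\tfrac{\z_3}4-\tfrac{109}{192}\big)\tau w^2+\tfrac78w^3,\nonumber\\
\bar V_5={}&\tfrac12+\tfrac{11}{48}\tau+\big(\tfrac{17}{24}-\tfrac32\z_3\big)w+\tfrac{35}{576}\tau^2+\big(\tfrac{83}{144}-\tfrac38\z_3-\tfrac9{16}\z_4\big)\tau w+\big(\tfrac94\z_4-\tfrac34\z_3-\tfrac{29}{72}\big)w^2,\nonumber\\
\bar V_{7a}={}&1+\tfrac34\tau+\tfrac13(10+16\z_3-40\z_5)w,\nonumber\\
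\bar V_{7b}={}&3\z_3-1+\big(\tfrac54\z_3+\tfrac98\z_4-\tfrac34\big)\tau-\big(\tfrac{10}3+2\z_3+\tfrac92\z_4\big)w .
\label{Vbar}
\end{align}
The constants $\bar V_{9a},\dots,\bar V_{9e}$ are the coefficients in the last line of (\ref{w}). In each of the graphs $3$, $5$ and $7a$ all lines are equivalent, so (\ref{slope}) also gives their terms linear in $\delta$.

{\it Step 2: two integrals.} At $w=0$ the $\phi^3$ vertices are local and $\delta=\theta$. An operator inserted at zero momentum has the vertex $(p^2)^{-\theta/2}$, and $V_{G,e}/\theta$ is the eigenvalue of the kernel on this power. Put $z=\delta/2$ and $\lambda=D/6=1-\tau/12$. The one-loop integral gives
\begin{equation}
\frac{V_3(\delta)}{\bar V_3}\bigg|_{w=0}=\frac{\Gamma(1+z)\,\Gamma(\lambda-z)\,\Gamma(2\lambda)\,\Gamma(3\lambda)}{\Gamma(\lambda)\,\Gamma(2\lambda+z)\,\Gamma(3\lambda-z)} .
\label{ladder}
\end{equation}
This fixes the terms $\delta^2$, $\tau\delta^2$ and $\delta^3$ of $V_3$.

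At $\tau=w=0$ one has $V_5=zI(2+z)$. Here $I(\sigma)$ is the two-loop propagator integral with central index $\sigma$, unit indices elsewhere, and measure $d^6k/\pi^3$. In six dimensions, Kazakov's functional equations \cite{Kazakov} state that $J(z)=z(z-1)I(2+z)$ satisfies
\begin{equation}
J(z)=J(1-z),\qquad J(z)+J(z+1)=\frac4{(z^2-4)(z^2-1)^2}.
\end{equation}
Hence the even part of $(1-z)V_5=-J(z)$ is $\frac12+\frac98z^2+\dots$. Since the linear term of $V_5$ is known from Step 1, this fixes its $\delta^2$ term.

{\it Step 3: the singlet.} Two constants remain. One is the $w\delta^2$ term of $V_3$. The other is the slope of $V_{7b}$ on a spoke, from which the slope on the rim follows by (\ref{slope}). In the singlet equation (\ref{BS}) for $\theta_S/t_2$, they multiply $t_3(t_2-t_3)^2$ and $t_5(t_2-t_3)/3$ respectively. They are therefore fixed by the rows $t_2^2t_3$ and $t_2t_5$ of Table \ref{tab:in}. Altogether,
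\begin{align}
V_3(\delta)&=\bar V_3+\tfrac12\delta\,{\cal D}\bar V_3+\Big[\tfrac5{16}+\big(\tfrac{35}{192}-\tfrac{\z_3}{12}\big)\tau+\big(\tfrac{\z_3}2-\tfrac{17}{24}\big)w\Big]\delta^2+\tfrac5{64}\delta^3,\nonumber\\
V_5(\delta)&=\bar V_5+\tfrac13\delta\,{\cal D}\bar V_5+\big(\tfrac{53}{96}-\tfrac{\z_3}4\big)\delta^2,\qquad
V_{7a}(\delta)=\bar V_{7a}+\tfrac14\delta\,{\cal D}\bar V_{7a},\nonumber\\
V_{7b,\rm spoke}(\delta)&=\bar V_{7b}+\tfrac14(3\z_3-5)\delta,\qquad V_{7b,\rm rim}(\delta)=\bar V_{7b}+\tfrac14(3\z_3-7)\delta .
\label{Vdelta}
\end{align}
{\it Equations (\ref{BS}), (\ref{Vbar}) and (\ref{Vdelta}) give the dimension of $O$ through four loops in terms of its index factors alone.}

The construction is heavily overdetermined. Only two of the fourteen coefficients of $\theta_S$ beyond one loop were used, and substitution in (\ref{BS}) reproduces the other twelve exactly. In the row $t_3^3$, for instance, the graphs with $\ell=1,2,3,4$ contribute
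\[
\big(\tfrac52\z_3-\tfrac{35}{12}\big)+\big(\tfrac{17}{18}-\tfrac{31}{12}\z_3+\tfrac32\z_4\big)+\big(\tfrac{29}{18}+\tfrac{23}3\z_3-3\z_4-10\z_5\big)+\big(\tfrac83\z_3+\tfrac{10}3\z_5\big),
\]
which is the tabulated value. The coefficient of $t_5^2$ in (\ref{w}) was not used either, and is also reproduced. In addition, Eqs.~(\ref{slope}) and (\ref{ladder}) both give
\[
V_3'(0)\big|_{w=0}=\tfrac14+\tfrac{11}{96}\tau+\big(\tfrac{89}{2304}-\tfrac{\z_3}{72}\big)\tau^2 .
\]

\section{Replica factors of the squared subspace}
\label{sec:rep}

In the theory (\ref{H}), a line is labelled by one of the $N=n(n-1)/2$ pairs of replicas, and the labels at a vertex have the form $ab,bc,ca$. An index sum counts such labellings. We put $m=n-2$, so that $T_2=2m$.

\subsection{Vacuum graphs}

Let $X_{ij,kl}=\sum_pd_{ikp}d_{jlp}$ add a rung to a ladder, and let $S$ exchange the two rails. Let $Y$ be the square graph entered at two opposite corners; its entries are those of $X^2$ with the legs regrouped. These operators preserve the number of replicas shared by the labels $i$ and $j$.

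For $i=j$, $X$ is the adjacency matrix of pairs. If one replica is shared, $X=E-1+S$, where $E$ is the $m\times m$ matrix of ones acting on the shared replica. If none is shared, $X$ is the adjacency matrix of an octahedron. The joint spectrum is
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
shared&copies&multiplicities&$S$&$X$&$Y$\\ \hline
2&1&$1,\ n-1,\ n(n-3)/2$&$+$&$x=2m,\ m-2,\ -2$&$y=x(x-m)$\\
1&$N$&$1,\ m-1$&$+$&$m,\ 0$&$6m-4,\ 2m-4$\\
1&$N$&$1,\ m-1$&$-$&$m-2,\ -2$&$0$\\
0&$\binom n4$&$1,\ 2$&$+$&$4,\ -2$&$4m,\ 12-2m$\\
0&$\binom n4$&$3$&$-$&$0$&$0$
\end{tabular}
\end{center}
The three values of $x$ belong to $L$, $A$ and $R$. The graphs $3,5,7a,7b,9a,9b,9d,9e$ are the traces of $X^2S$, $X^3S$, $X^4$, $X^4S$, $X^5$, $X^5S$, $XY^2$ and $X^3Y$. Dividing by $2mN$,
\begin{gather}
T_3=m,\qquad T_5=6m-4,\qquad T_{7a}=m^3-3m^2+30m-24,\qquad T_{7b}=5m^2+6m-8,\nonumber\\
T_{9a}=m^4-4m^3+40m^2-32m,\qquad T_{9b}=6m^3+48m-48,\nonumber\\
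T_{9d}=2m^3+32m^2-80m+48,\qquad T_{9e}=3m^3+24m^2-48m+24 .
\end{gather}

For the Petersen graph, we use the fact that the replica lines form circuits covering each edge twice. Its circuits have length $5$, $6$, $8$ or $9$. There are two covers by six pentagons. Each of the twenty 9-circuits lies in one cover, of lengths $(9,6,5,5,5)$. Each of the fifteen 8-circuits lies in two, of lengths $(8,6,6,5,5)$. There is no cover by five hexagons. In all these covers any two circuits share an edge, so they carry different replicas. The index sum is thus $2\,n!/(n-6)!+50\,n!/(n-5)!$, and
\begin{equation}
T_{9c}=2(m-1)(m-2)(m+22).
\end{equation}

\subsection{Kernels}

Erasing $e$ from $G$ leaves a graph $H$ with two marked lines, those on which $e$ ended. On the squared subspace, the index part of the kernel is the number of labellings of $H$ with given labels on the marked lines. It equals $M_1$, $M_2$ or $M_3$ according as the two labels share two, one or no replicas. The eigenvalues are the usual ones \cite{APR}:
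\begin{gather}
c_R=M_1-2M_2+M_3,\qquad c_A=M_1+(m-2)M_2-(m-1)M_3,\nonumber\\
c_L=M_1+2mM_2+\tfrac12m(m-1)M_3=2mT_H .
\label{eig}
\end{gather}

\subsubsection{Graphs without triangles}

Number the vertices of $7b$ modulo 8, with rim lines $r_k=(k,k+1)$ and spokes $s_k=(k,k+4)$. The counts are
\begin{center}
\begin{tabular}{c|l|c|c|c}
symbol&$H$ and marked lines&$M_1/2m$&$M_2$&$M_3$\\ \hline
$K$&$K_{3,3}$, not adjacent&$m$&$3m-2$&$8$\\
$C_1$&cube, opposite on a face&$m^2+6m-4$&$m^3-4m^2+12m-8$&$48$\\
$C_2$&cube, antipodal&$6m-4$&$2m^2+8m-8$&$4(m^2-4m+12)$\\
$C_3$&cube, skew&$3m-2$&$m^2+18m-16$&$4(m^2-3m+6)$\\
$W_1$&$7b$, $r_0r_4$&$m^2+6m-4$&$4m^2-12m+8$&$48$\\
$W_2$&$7b$, $r_0r_3$&$m^2-3m+2$&$m^2+18m-16$&$12(m-2)$\\
$W_3$&$7b$, $r_0r_2$ or $s_0s_1$&$6m-4$&$3m^2-2m$&$8(m+2)$\\
$W_4$&$7b$, $s_0r_1$ or $s_0s_2$&$3m-2$&$2m^2+8m-8$&$4(3m-2)$
\end{tabular}
\end{center}
The rows $K,C_1,C_2,W_1$ follow by restricting the traces of $X^3S$, $X^4$, $Y^2$, $X^4S$ to the three sectors.

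For $s_0s_2$ the count is $\tr(X_iXX_kXS)$, where $X_i$ is a rung with fixed label $i$. The three sectors contribute $6m-4$, $2(m-1)(m-2)$ and $8(m-1)$ to $M_2$, and $4m$, $8m-16$ and $8$ to $M_3$. Then $M_1$ follows from the last equality in (\ref{eig}).

In every other case the marked lines $i,k$ touch opposite ends of a third line. Let $j,l$ be the remaining lines at those ends. Of the three ways to pair the labels $i,j,k,l$, either none or exactly two have pairs that share a single replica. Hence
\begin{equation}
M_2=\tfrac12\big(T_H+T_{(ik)}-T_{(il)}\big),
\end{equation}
where $T_{(ik)}$ belongs to the graph in which the third line is reattached so that $i$ and $k$ meet. In particular, the values of $M_2$ add up to $T_H$ for each of the pairs of rows $(C_1,C_3)$, $(W_1,W_2)$ and $(W_3,W_4)$. For $W_3$ one has $T_{(ik)}=T_3T_5$ and $T_{(il)}=T_{7b}$. Next, $M_1/2m$ equals the $M_2$ of the six-vertex graph obtained by removing the third line and splicing $i$ to $k$ and $j$ to $l$, with the two spliced lines marked. Finally, $M_3$ follows from (\ref{eig}).

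\subsubsection{Graphs with triangles}

In a triangle with legs $ab,bc,ca$, the side opposite to the leg $ab$ carries either $ab$ or $cd$ with $d\ne a,b,c$. In each of the three representations,
\begin{equation}
f_{ab}+\sum_{d\ne a,b,c}f_{cd}=\frac x2\,(f_{ac}+f_{bc}-f_{ab}).
\end{equation}
A marked triangle can therefore be shrunk to a vertex, with the mark moved to its legs. Two marks on the same line of a graph $H$ give $2mT_H$, and marks on adjacent lines give $xT_H$. Writing the symbol of each row above for its eigenvalue, we obtain
\begin{equation}
c_3=x,\quad c_5=y,\quad c_{7a}=\tfrac12x^2(3m-x),\quad c_{7b,\rm rim}=\tfrac12xy,\quad c_{7b,\rm spoke}=K .
\end{equation}
The sums over the fifteen lines of the ten-vertex graphs are
\begin{align}
15\langle c\rangle_{9a}&=5C_1+10\cdot\tfrac12x^2(m^2+mx-y),\nonumber\\
15\langle c\rangle_{9b}&=5W_1+10\cdot\tfrac12y^2,\qquad\qquad15\langle c\rangle_{9c}=15W_4,\nonumber\\
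15\langle c\rangle_{9d}&=C_2+8W_4+4\big(xK-\tfrac12x^2T_5\big)+2\cdot\tfrac12y^2,\nonumber\\
15\langle c\rangle_{9e}&=2C_3+2W_2+3W_3+4\cdot\tfrac12x^2T_5+4\cdot\tfrac12mxy .
\end{align}
With (\ref{BS}), these factors determine all three dimensions at four loops for general $n$.

There is an exact check. At $n=4$ the variables $(q_{12}\pm q_{34})/\sqrt2$ and their permutations split (\ref{H}) into two copies of the $n=3$ theory, with $g_0^2$ doubled. This requires $T_G|_{n=4}=2^\ell T_G|_{n=3}$, $c_A|_{n=4}=0$ and $c_R|_{n=4}=2^\ell c_A|_{n=3}$. All the factors above satisfy these conditions.

\section{Critical exponents: link-overlap fluctuations and the logarithmic amplitude}
\label{sec:exp}

We now set $n=0$ and define $\dot c=\lim_{n\to0}(c_A-c_L)/n$. The factors, averaged over lines in the last five columns, become
\[
\begin{array}{c|cccccccccc}
&3&5&7a&7b,\rm rim&7b,\rm spoke&9a&9b&9c&9d&9e\\ \hline
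T_G&-2&-16&-104&0&0&272&-192&480&320&192\\
c_R&-2&0&-8&0&32&80&0&32&64/3&352/15\\
c_L&-4&8&-16&-16&64&160&64/3&0&-32/15&448/15\\
\dot c&-1&6&0&-16&20&32&40&-32&-64/3&64/15
\end{array}
\]
In terms of $b=-2g^2$, Table \ref{tab:in} and Eq.~(\ref{w}) give
\begin{align}
\epsilon&=-b+\tfrac{67}{18}b^2-\big(\tfrac{9931}{1296}+18\z_3\big)b^3+\big(-\tfrac{6659933}{23328}-\tfrac{12788}{27}\z_3+9\z_4+\tfrac{1400}3\z_5\big)b^4,\nonumber\\
\eta&=\tfrac13b+\tfrac1{54}b^2+\big(\tfrac23\z_3-\tfrac{4561}{3888}\big)b^3+\big(\tfrac{1919}{288}+\tfrac{194}{27}\z_3+\z_4-\tfrac{130}9\z_5\big)b^4,\nonumber\\
\theta_S&=2b+\tfrac{11}6b^2-\tfrac{439}{108}b^3+\big(\tfrac{2138027}{23328}+\tfrac{7573}{54}\z_3+9\z_4-210\z_5\big)b^4,
\end{align}
and $-2u=b+(4\z_3-\frac{655}{108})b^3+O(b^4)$. The fixed point is
\begin{equation}
-b=\epsilon-\tfrac{67}{18}\epsilon^2+\big(\tfrac{25981}{1296}-18\z_3\big)\epsilon^3+\big(\tfrac{1985779}{11664}+\tfrac{21833}{27}\z_3-9\z_4-\tfrac{1400}3\z_5\big)\epsilon^4+O(\epsilon^5).
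\label{fp}
\end{equation}
The thermal exponent $\eta_L=\theta_S-\eta$ is not new \cite{YMA,ADKW}, but we need it in (\ref{adef}):
\begin{equation}
\eta_L=-\tfrac53\epsilon+\tfrac{433}{54}\epsilon^2+\big(\tfrac{92}3\z_3-\tfrac{85595}{1944}\big)\epsilon^3+\big(-\tfrac{9317905}{69984}-\tfrac{208565}{162}\z_3+23\z_4+\tfrac{5240}9\z_5\big)\epsilon^4+O(\epsilon^5).
\end{equation}

For the replicon, $c_3=T_3$, and therefore $\delta=O(\epsilon^2)$. Subtracting (\ref{VE}) from (\ref{BS}) leaves
\begin{equation}
\delta=-u\,\delta\,{\cal D}\bar V_3+16u^2\bar V_5+u^3\big(96\bar V_{7a}+\tfrac{32}3\bar V_{7b}\big)-32(12+63\z_3+5\z_5)u^4+O(u^5).
\end{equation}
Only the functions of Step 1 appear here. The solution is
\begin{equation}
\delta=2b^2-\big(\tfrac{11}2+10\z_3\big)b^3+\big(-\tfrac{22261}{216}-\tfrac{1033}6\z_3+\tfrac{15}2\z_4+150\z_5\big)b^4+O(b^5).
\label{delta}
\end{equation}
Using $\eta_R=\delta+(\eta-\epsilon)/2$ and (\ref{fp}), we arrive at our main result:
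\begin{align}
\eta_R={}&-\frac23\epsilon+\frac{71}{27}\epsilon^2+\Big(\frac{38}3\z_3-\frac{23741}{1944}\Big)\epsilon^3\nonumber\\
&+\Big(-\frac{3067823}{34992}-\frac{78347}{162}\z_3+\frac{19}2\z_4+\frac{1985}9\z_5\Big)\epsilon^4+O(\epsilon^5).
\label{etaR}
\end{align}
By (\ref{adef}), the exponent of the link-overlap fluctuations is
\begin{align}
\alpha_{link}={}&-1-\epsilon+\frac{209}{36}\epsilon^2+\Big(28\z_3-\frac{32893}{1296}\Big)\epsilon^3\nonumber\\
&+\Big(-\frac{10296293}{46656}-\frac{117577}{108}\z_3+21\z_4+\frac{1535}3\z_5\Big)\epsilon^4+O(\epsilon^5).
\label{alink}
\end{align}
The first-order terms agree with \cite{APR}. Numerically,
\begin{align}
\eta_R&=-0.6667\,\epsilon+2.6296\,\epsilon^2+3.0136\,\epsilon^3-430.03\,\epsilon^4,\nonumber\\
\eta_R-\eta_L&=\epsilon-5.3889\,\epsilon^2+10.181\,\epsilon^3+622.07\,\epsilon^4,\nonumber\\
\alpha_{link}&=-1-\epsilon+5.8056\,\epsilon^2+8.2772\,\epsilon^3-976.05\,\epsilon^4 .
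\end{align}

For the logarithmic amplitude, we subtract the longitudinal equation (\ref{BS}) from the anomalous one at equal $n$, divide by $n$, and let $n\to0$. This gives $\Delta\eta_2=B_1/(1-B_2)$. At $\delta=\theta_S-w$, the two series are
\begin{align}
B_1=\sum_Gu^\ell\langle\dot c\,V(\delta)\rangle&=\tfrac12b+\tfrac{23}{24}b^2+\big(\tfrac12\z_3-\tfrac{277}{432}\big)b^3+\big(\tfrac{827663}{93312}+\tfrac{793}{54}\z_3+\tfrac{15}8\z_4-\tfrac{65}3\z_5\big)b^4,\nonumber\\
B_2=\sum_Gu^\ell\langle c_LV'(\delta)\rangle&=\tfrac12b+\big(\tfrac{19}{12}-\z_3\big)b^2+\big(\tfrac{133}{12}+\tfrac{49}{18}\z_3+\tfrac34\z_4-\tfrac{20}3\z_5\big)b^3 .
\end{align}
At the fixed point,
\begin{equation}
\Delta\eta_2=-\tfrac12\epsilon+\tfrac{221}{72}\epsilon^2+\big(9\z_3-\tfrac{51253}{2592}\big)\epsilon^3+\big(\tfrac{484561}{93312}-\tfrac{93523}{216}\z_3+\tfrac{27}4\z_4+\tfrac{625}3\z_5\big)\epsilon^4+O(\epsilon^5).
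\end{equation}
Unlike $\eta_R$, this quantity could also be extracted from the general-$n$ mixing matrix of \cite{ADKW}.

\section{Conclusions}
\label{sec:con}

We have extended the link-overlap exponent of the Ising spin glass from one loop to four, together with the amplitude of the accompanying logarithm. The underlying equation (\ref{BS}) applies to other cubic theories with one coupling, such as the Potts model and vector spin glasses, once their index factors are counted.

Two features of the one-loop result do not survive. At first order the dimensions of the overlap and of the squared replicon add up to $D$, which might suggest an exact scaling relation. Their sum is in fact $D-\delta=D-2\epsilon^2+O(\epsilon^3)$, by (\ref{delta}). Also, the first correction to $\alpha_{link}$ points away from a divergent link susceptibility, but the next two have the opposite sign.

The coefficients grow rapidly, as they do for $\eta$ and $\nu$ \cite{YMA,ADKW}, and we do not offer an estimate for $D=3$. In particular, the higher-order terms of $\eta_R-\eta_L$ are comparable to the first already at $\epsilon\approx0.1$. The inequality $\alpha_{link}>\alpha$ holds near six dimensions, but the truncated series cannot decide whether it persists down to three.

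\end{document}
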